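\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Htwo}{H^2_\diamondsuit}
\newcommand{\Xper}{X_{\textup{per}}}
\newcommand{\dd}{\,\textup{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Thermal lensing in the driven Westervelt--Pennes model]{Thermal lensing in the driven Westervelt--Pennes model: averaging, global well-posedness, and arbitrary long-time dynamics}
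\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L70, 35K05, 35B25, 37L25}
\keywords{ultrasonic heating, thermal lensing, Westervelt's equation, Pennes bioheat equation, averaging, invariant manifolds, HIFU}

\begin{document}

\begin{abstract}
Focused ultrasound heats tissue over millions of acoustic periods, and the heated tissue acts as a lens on the beam. We study this feedback in the Westervelt--Pennes system with a time-periodic boundary source, when the ratio $\eps$ of the acoustic to the thermal time scale is small. First, we justify the quasi-static model used in simulations, with the optimal error $O(\eps)$ on thermal time scales, for stable periodic fields of any amplitude. Second, we prove global well-posedness with an arbitrarily large ultrasound-induced temperature rise, under a bound on the Mach number that is independent of $\eps$. Third, we show that the temperature need not settle down. In every smooth bounded domain in two or three dimensions, and for weak damping, a suitable periodic source reproduces any prescribed finite-dimensional flow on an attracting invariant manifold, up to an arbitrarily small $C^1$ error. In particular, thermal lensing can cause multistability, self-oscillations, and chaos.
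\end{abstract}

\maketitle

\section{Introduction}

In High-Intensity Focused Ultrasound (HIFU) therapy, a transducer runs for millions of acoustic periods. Each period deposits very little heat, but the deposits add up to tens of degrees, and the heated tissue then refracts the beam that is heating it. This thermal lens is described by coupling the Westervelt equation~\cite{Westervelt} to the Pennes bioheat equation~\cite{Pennes}. In dimensionless form, the pressure $p$ and the temperature rise $\Theta$ satisfy
\begin{equation}\label{intro_system}
\begin{aligned}
p_{tt}-q(\Theta)\Delta p-b(\Theta)\Delta p_t&=\mu k(\Theta)(p^2)_{tt},\\
\Theta_t&=\eps\big(\Delta\Theta-W\Theta+a(\Theta)p_t^2\big).
\end{aligned}
\end{equation}
Here $q$ is the squared speed of sound, $\mu$ is proportional to the acoustic Mach number, and $\eps$ is the ratio of the acoustic to the thermal time scale. Since $\eps$ is tiny, simulations of thermal lensing do not integrate \eqref{intro_system} directly. They freeze the temperature, compute the steady periodic sound field, and advance the heat equation with the absorbed energy averaged over a period; see~\cite{HCH,CH}. We call this the \emph{quasi-static model}.

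The analysis of the coupled system was initiated by Nikoli\'c and Said-Houari~\cite{NS1}, building on the theory of the isothermal equation~\cite{KL,MW}. They proved well-posedness on $(0,T)$ for pressure data that are small depending on $T$, and subsequently obtained global existence and exponential decay for small data~\cite{NS2}. Wilke~\cite{Wilke} lowered the regularity of the data and allowed $b=b(\Theta)$, as well as small boundary sources on finite time intervals. Later work treats hyperbolic heat conduction~\cite{BS1,BS2}, drug delivery~\cite{CNS}, and finite element approximation~\cite{CDN}. For recent small-data results on related equations we refer to~\cite{BlW,BoW}, and for large-data solutions of a one-dimensional thermoviscoelastic model to~\cite{CLW}. Time-periodic solutions of the isothermal Westervelt equation are studied in~\cite{Kper,RK}.

In the well-posedness results for the Westervelt--Pennes system cited above, the heat generated by the sound is a small perturbation. They therefore leave open whether solutions exist long enough for a lens to form, whether the quasi-static model describes that lens, and what happens under continued sonication. We address these three questions.
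\begin{itemize}
\item \emph{The quasi-static model is valid} (Theorem~\ref{Thm:Averaging}). As long as its periodic sound field is non-degenerate and linearly stable, it approximates \eqref{intro_system} on times of order $1/\eps$. For solutions that are Lipschitz in the slow time, the error is $O(\eps)$, and this rate is optimal. Neither $\mu$ nor the source has to be small.
\item \emph{Solutions are global, however strong the heating} (Theorem~\ref{Thm:Global}). For every periodic source and every bounded set of data, solutions exist and remain bounded for all times once $\eps$ and $|\mu|$ are below independent thresholds. The temperature rise can be arbitrarily large, and no growth condition is imposed on $q$.
\item \emph{The long-time dynamics can be arbitrary} (Theorem~\ref{Thm:Dynamics}). If $q'(0)\neq0$ and the damping is weak, any finite-dimensional flow is reproduced, up to a small $C^1$ error, on an attracting invariant manifold by a suitable periodic boundary source. The domain may be prescribed at will.
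\end{itemize}
The last result shows that the convergence theorems of~\cite{NS2,Wilke} have no general counterpart for the driven system. Bistability, self-oscillations, and chaos of thermal origin have been observed in ultrasonic resonators~\cite{LSU}; see also~\cite{BLS}. We are not aware of an earlier proof that \eqref{intro_system} exhibits them, nor of an earlier justification of the quasi-static model.

Averaging along stable periodic motions of a fast subsystem goes back to Pontryagin and Rodygin~\cite{PR}. In our setting the fast subsystem is a quasilinear wave equation, and the heat source does not vanish on the boundary. We work with acoustic estimates that involve the temperature only through its maximum norm, so that they can be combined with the maximum principle. Thermal runaway is excluded by an energy identity that bounds the heating independently of the speed of sound. For the third result we follow the realization strategy that Pol\'a\v{c}ik~\cite{Polacik} and Vakulenko~\cite{Vakulenko} developed for reaction--diffusion equations. In contrast to those works, we cannot design the reaction term or spatially varying coefficients. Instead, we show that tones tuned close to the resonances of the domain provide enough feedback laws.

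Section~\ref{Sec:Model} introduces the two models and some auxiliary estimates. Section~\ref{Sec:Linear} treats the linearized pressure equation and periodic sound fields. The three main theorems are proved in Sections~\ref{Sec:Averaging}, \ref{Sec:Global}, and~\ref{Sec:Dynamics}. We close by discussing their limitations.

\section{A two-scale model of ultrasonic heating}\label{Sec:Model}

Let $\Om\subset\R^d$, $d\in\{1,2,3\}$, be a bounded connected domain with smooth boundary. We measure time in a unit $t_*$ comparable to the acoustic period, length in units of $c_{\textup a}t_*$, and pressure in units of the source amplitude $p_*$. If the absorbed energy is proportional to $p_t^2$, the model of~\cite{NS1,Wilke} takes the form
\begin{equation}\label{problem}
\left\{\begin{aligned}
&p_{tt}-q(\Theta)\Delta p-b(\Theta)\Delta p_t=\mu k(\Theta)(p^2)_{tt}&&\text{in }\Om\times(0,\infty),\\
&\Theta_t+\eps(-\Delta+W)\Theta=\eps\,a(\Theta)p_t^2&&\text{in }\Om\times(0,\infty),\\
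&p=G,\quad\Theta=0&&\text{on }\partial\Om\times(0,\infty),\\
&(p-G,p_t-G_t)\vert_{t=0}=U_0,\quad\Theta\vert_{t=0}=\Theta_0,
\end{aligned}\right.
\end{equation}
with
\[
\eps=\frac{\kappa_{\textup a}}{\rho_{\textup a}C_{\textup a}c_{\textup a}^2t_*},\qquad \mu=\frac{\beta_{\textup{acou}}\,p_*}{\rho_{\textup a}c_{\textup a}^2}.
\]
Here $\kappa_{\textup a}$, $\rho_{\textup a}$, $C_{\textup a}$, and $c_{\textup a}$ are the ambient conductivity, density, heat capacity, and speed of sound, and $\beta_{\textup{acou}}$ is the coefficient of nonlinearity. For soft tissue at $1$\,MHz and $1$\,MPa, $\eps$ is of order $10^{-7}$ and $\mu$ is of order $10^{-3}$.

\begin{assumption}\label{Ass:coefficients}
The perfusion rate $W$ is a positive constant. The functions $q,b,k,a\in C^2(\R)$ satisfy $q>0$, $b\geq b_0>0$, and $|a|\leq a_1$.
\end{assumption}

\begin{assumption}\label{Ass:source}
The source $G\in H^2_{\textup{loc}}(\R;H^2(\Om))$ has period $T_0>0$ in time and is extended harmonically from the boundary, that is, $\Delta G=0$.
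\end{assumption}

Both assumptions are in force throughout. We write $\langle\cdot\rangle$ for the mean over a period. Rescaling time only changes the coefficients and $\eps$ by constant factors, so \emph{we take $T_0=1$ until Section~\ref{Sec:Dynamics}}. Constants, including those hidden in $\lesssim$, never depend on $\eps$.

\subsection*{Solution spaces}
Let $\Htwo=H^2(\Om)\cap H_0^1(\Om)$, let $A=-\Delta+W$ with domain $\Htwo$, and let $\Cc=C(\overline\Om)$ with norm $\|\cdot\|_\infty$. We write $(f,g)=\int_\Om fg\dd x$, without conjugation. The phase space is
\[
\Xc=\Hc\times Y,\qquad \Hc=\Htwo\times H_0^1(\Om),\qquad Y=D(A^{7/8})\supset\Htwo.
\]
For a bounded interval $I$ we set
\[
X(I)=H^1(I;H^2(\Om))\cap H^2(I;L^2(\Om))\hookrightarrow C(\overline I;H^2(\Om))\cap C^1(\overline I;H^1(\Om)).
\]
We denote by $X_0(I)$ the subspace of functions vanishing on $\partial\Om$, and put $v[t]=(v(t),v_t(t))\in\Hc$ for $v\in X_0(I)$. The space $\Xper$ consists of the periodic functions that belong to every $X(I)$, and carries the norm of $X(0,1)$. Since $d\leq3$,
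\begin{equation}\label{bilinear}
\|(uv)_{tt}\|_{L^2(I;L^2)}+\|u_tv_t\|_{L^1(I;\Cc)}+\|u_tv_t\|_{C(\overline I;L^2)}\leq C_{|I|}\|u\|_{X(I)}\|v\|_{X(I)}.
\end{equation}
Hence
\[
\Fc(p,\theta)=p_{tt}-q(\theta)\Delta p-b(\theta)\Delta p_t-\mu k(\theta)(p^2)_{tt}
\]
defines a $C^2$ map from $X(I)\times C(\overline I;\Cc)$ to $L^2(I;L^2)$, whose derivatives are bounded on bounded sets. The same is true of $(p,\theta)\mapsto a(\theta)p_t^2$, with values in $L^1(I;\Cc)\cap C(\overline I;L^2)$.

A \emph{solution} of \eqref{problem} on $I=(0,t_1)$ is a pair $p\in G+X_0(I)$, $\Theta\in C(\overline I;Y)$ such that $\Fc(p,\Theta)=0$, $(p-G)[0]=U_0$, and
\begin{equation}\label{Duhamel}
\Theta(t)=e^{-\eps tA}\Theta_0+\eps\int_0^te^{-\eps(t-s)A}a(\Theta)p_t^2\dd s.
\end{equation}
Then $\Theta\in H^1(I;L^2)\cap L^2(I;\Htwo)$, so both equations hold almost everywhere. We call a pair $(p,\Theta)$ \emph{non-degenerate} if $1-2\mu k(\Theta)p>0$ on $\overline\Om\times\overline I$.

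\subsection*{The quasi-static model}
Let $\tau=\eps t$ be the slow time. The unknowns of the quasi-static model are a temperature $\theta(\tau)\in\Cc$ and a periodic field $P(\tau)=P(\tau;\cdot)\in\Xper$, which satisfy
\begin{equation}\label{quasistatic}
\left\{\begin{aligned}
&\Fc(P(\tau),\theta(\tau))=0,&&P(\tau)=G\ \text{ on }\partial\Om,\\
&\theta_\tau+A\theta=a(\theta)\langle P_t^2\rangle,&&\theta(0)=\Theta_0.
\end{aligned}\right.
\end{equation}
The heat equation is again understood through Duhamel's formula. For $\mu=0$, the first line is a Helmholtz problem for each harmonic of $G$.

\subsection*{Auxiliary results}
The maximum principle, the Gaussian bounds for the Dirichlet heat kernel and its time derivatives~\cite[Ch.~6]{Ouhabaz}, and the spectral theorem give
\begin{equation}\label{semigroup}
\begin{aligned}
\|e^{-\tau A}\|_{L^\infty\to L^\infty}&\leq e^{-W\tau},&\|A^je^{-\tau A}\|_{L^\infty\to L^\infty}&\lesssim\tau^{-j}\quad(j=1,2),\\
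\|e^{-\tau A}\|_{L^2\to L^\infty}&\lesssim\tau^{-3/4},\qquad&\|A^se^{-\tau A}\|_{L^2\to L^2}&\lesssim\tau^{-s}e^{-W\tau/2}\quad(0\leq s\leq1).
\end{aligned}
\end{equation}
In particular, $\|Ae^{-\tau A}\theta\|_\infty\lesssim\tau^{-7/8}\|\theta\|_Y$. Integration in $\tau$ shows that $Y\hookrightarrow\Cc$ and
\begin{equation}\label{slow}
\|e^{-\tau A}\theta-\theta\|_\infty\lesssim\tau^{1/8}\|\theta\|_Y.
\end{equation}
We will also use Gronwall's inequality with the weakly singular kernel $\tau^{-7/8}$; see~\cite[Lemma~7.1.1]{Henry}. The next lemma shows that the oscillating part of the heat source does not accumulate.

\begin{lemma}\label{Lem:oscillation}
Let $\ell\in\mathbb N$ and $\alpha\in(0,1]$. Let $h(\tau;t)$ be periodic in $t$ with mean zero, and suppose that $h\in C^{0,\alpha}([0,T];L^1(0,1;\Cc))$. Then for $\eps\leq1$ and $0\leq t\leq T/\eps$,
\[
\Big\|\int_0^te^{-\eps(t-s)A}h\big(\eps\ell\lfloor s/\ell\rfloor;s\big)\dd s\Big\|_\infty\leq C(\ell,\alpha,T)\|h\|_{C^{0,\alpha}}.
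\]
\end{lemma}

\begin{proof}
Normalize $\|h\|_{C^{0,\alpha}}=1$. By \eqref{semigroup}, $S(r)=e^{-\eps rA}$ satisfies $\|S^{(j)}(r)\|_{L^\infty\to L^\infty}\lesssim r^{-j}$ for $j\leq2$. Intervals of bounded length thus contribute $O(1)$, and we may assume $t>1$.

We first replace $h$ by $h_0=h(\eps t;\cdot)$. Let $h_1$ be the primitive of $h_0$ with mean zero and $h_2$ that of $h_1$. Both are periodic and bounded in $\Cc$, so
\[
\int_0^{t-1}S(t-s)h_0\dd s=\big[S(t-s)h_1+S'(t-s)h_2\big]_{s=0}^{s=t-1}+\int_0^{t-1}S''(t-s)h_2\dd s=O(1).
\]
On $[i\ell,(i+1)\ell]$, the remainder $g_i=h(\eps i\ell;\cdot)-h_0$ has mean zero and $L^1$ norm $O(\eps^\alpha(t-i\ell)^\alpha)$. If $(i+2)\ell\leq t$, its contribution is
\[
\int_{i\ell}^{(i+1)\ell}\big(S(t-s)-S(t-i\ell)\big)g_i\dd s=O\big(\eps^\alpha(t-i\ell)^{\alpha-1}\big).
\]
These terms sum to $O((\eps t)^\alpha)=O(1)$.
\end{proof}

\section{Analysis of a linearized problem and of periodic fields}\label{Sec:Linear}

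The derivative of $\Fc$ with respect to the pressure is
\[
L_{p,\theta}v=v_{tt}-q(\theta)\Delta v-b(\theta)\Delta v_t-2\mu k(\theta)(pv)_{tt}.
\]

\begin{lemma}\label{Lem:linear}
Let $I=(0,\ell)$, $p\in X(I)$, and $\theta\in C(\overline I;\Cc)$. Suppose that $\|\mu p\|_{X(I)}+\sup|\theta|\leq K$ and $1-2\mu k(\theta)p\geq1/K$. For every $f\in L^2(I;L^2)$ and every initial value in $\Hc$, the equation $L_{p,\theta}v=f$ has a unique solution $v\in X_0(I)$, and
\begin{equation}\label{linear_est}
\|v[t]\|_\Hc+\|v\|_{X(0,t)}\leq C(K,\ell)\big(\|v[0]\|_\Hc+\|f\|_{L^2(0,t;L^2)}\big),\qquad t\leq\ell.
\end{equation}
\end{lemma}

\begin{proof}
With $\varrho=1-2\mu k(\theta)p$, the equation reads
\[
v_{tt}-\varrho^{-1}b(\theta)\Delta v_t=\varrho^{-1}\big(f+q(\theta)\Delta v+2\mu k(\theta)(2p_tv_t+p_{tt}v)\big).
\]
We test it with $-\Delta v_t$ and use the embeddings $H^1\hookrightarrow L^4$ and $H^2\hookrightarrow L^\infty$. For $E=\|\nabla v_t\|_{L^2}^2+\|\Delta v\|_{L^2}^2$, this gives
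\[
E'+c\|\Delta v_t\|_{L^2}^2\lesssim\big(1+\|\mu p_t\|_{H^1}^2+\|\mu p_{tt}\|_{L^2}^2\big)E+\|f\|_{L^2}^2.
\]
Gronwall's inequality and the equation yield \eqref{linear_est}. The same estimate holds uniformly along the segment joining $\varrho^{-1}L_{p,\theta}$ to $\partial_t^2-\Delta\partial_t$. For the latter operator the problem is the heat equation for $v_t$, so existence follows by the method of continuity.
\end{proof}

\begin{lemma}\label{Lem:unique}
A non-degenerate solution of \eqref{problem} is the only solution with its data.
\end{lemma}

\begin{proof}
Let $(\tilde p,\tilde\Theta)$ be another solution that agrees with $(p,\Theta)$ up to time $t_0$. The pair $((p+\tilde p)/2,\Theta)$ is non-degenerate near $t_0$, and
\[
L_{(p+\tilde p)/2,\Theta}(p-\tilde p)=\Fc(\tilde p,\tilde\Theta)-\Fc(\tilde p,\Theta).
\]
With $D(t)=\sup_{[t_0,t]}\|\Theta-\tilde\Theta\|_\infty$, Lemma~\ref{Lem:linear} gives $\|p-\tilde p\|_{X(t_0,t)}\lesssim D(t)$. The norms of $p_t$ and $\tilde p_t$ in $L^2(t_0,t;\Cc)$ tend to zero as $t\downarrow t_0$. Hence \eqref{Duhamel} yields $D(t)\leq o(1)D(t)$, and the solutions agree beyond $t_0$.
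\end{proof}

\subsection*{Stable periodic fields}
Let $(P,\theta)\in\Xper\times\Cc$ be non-degenerate, with $\Fc(P,\theta)=0$ and $P=G$ on $\partial\Om$. Its monodromy operator $\mathcal M:\Hc\to\Hc$ maps $v[0]$ to $v[1]$, where $L_{P,\theta}v=0$. We call the pair \emph{stable} if $\mathcal M$ has spectral radius less than one. This is the linearized form of the requirement, implicit in the simulations, that the sound field settles to its periodic state when the temperature is frozen. For $K>0$ and $\ell\in\mathbb N$, we call the pair \emph{$(K,\ell)$-stable} if
\[
|\mu|+\|P\|_{\Xper}+\|\theta\|_\infty\leq K,\qquad 1-2\mu k(\theta)P\geq1/K,\qquad\|\mathcal M^\ell\|\leq1/4.
\]
By Lemma~\ref{Lem:linear}, $\mathcal M$ depends continuously on $(\mu,P,\theta)$ in the operator norm. A compact set of stable pairs is therefore $(K,\ell)$-stable for some common $K$ and $\ell$: take a finite cover and a common multiple of the exponents.

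\begin{proposition}\label{Prop:periodic}
For every $M>0$ there exist $\mu_0,K,\ell$, and a map $(\mu,\theta)\mapsto P_\mu[\theta]\in\Xper$, defined for $|\mu|\leq\mu_0$ and $\|\theta\|_\infty\leq M$, such that $(P_\mu[\theta],\theta)$ is $(K,\ell)$-stable. This map is $C^2$ with bounded derivatives, and
\begin{equation}\label{heating_bound}
\big\langle\|\partial_tP_\mu[\theta]\|_\infty^2\big\rangle\leq\Lambda^2+C|\mu|,\qquad
\Lambda:=\big\langle\|G_t\|_\infty^2\big\rangle^{1/2}+\frac{C_\Om}{b_0}\big\langle\|G_{tt}\|_{L^2}^2\big\rangle^{1/2},
\end{equation}
where $C_\Om$ is the constant in $\|u\|_\infty\leq C_\Om\|\Delta u\|_{L^2}$, $u\in\Htwo$.
\end{proposition}

\begin{proof}
First let $\mu=0$, and abbreviate $q=q(\theta)$ and $b=b(\theta)$. For a solution $v\in X_0$ of $v_{tt}-q\Delta v-b\Delta v_t=f$, set
\[
E_0=\tfrac12\|\nabla v_t\|_{L^2}^2+\tfrac12\|\sqrt q\,\Delta v\|_{L^2}^2,\qquad E_1=(\nabla v_t,\nabla v)+\tfrac12\|\sqrt b\,\Delta v\|_{L^2}^2.
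\]
Testing with $-\Delta v_t$ and with $-\Delta v$, we obtain
\begin{equation}\label{energy}
\begin{aligned}
E_0'&=-\|\sqrt b\,\Delta v_t\|_{L^2}^2-(f,\Delta v_t),\\
E_1'&=\|\nabla v_t\|_{L^2}^2-\|\sqrt q\,\Delta v\|_{L^2}^2-(f,\Delta v).
\end{aligned}
\end{equation}
For small $c>0$, the functional $E_0+cE_1$ is equivalent to $\|v[t]\|_\Hc^2$ and decays exponentially if $f=0$, uniformly for $\|\theta\|_\infty\leq M$. Thus $\|\mathcal M^\ell\|\leq1/8$ for some $\ell$, and $I-\mathcal M$ has a uniformly bounded inverse. Consequently, every periodic $f$ yields a unique periodic solution $\mathcal R_\theta f$. The operator $\mathcal R_\theta$ is the uniformly bounded inverse of a $C^2$ family of operators, so it is $C^2$ in $\theta$ with bounded derivatives.

Set $P_0[\theta]=G+u$ with $u=-\mathcal R_\theta G_{tt}$. Averaging the first identity in \eqref{energy} eliminates $q$ and gives
\begin{equation}\label{q_free}
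b_0\big\langle\|\Delta u_t\|_{L^2}^2\big\rangle^{1/2}\leq\big\langle\|G_{tt}\|_{L^2}^2\big\rangle^{1/2}.
\end{equation}
This proves \eqref{heating_bound} for $\mu=0$.

For small $|\mu|$, estimate \eqref{bilinear} shows that $P\mapsto P_0[\theta]+\mu\mathcal R_\theta\big(k(\theta)(P^2)_{tt}\big)$ is a uniform contraction on the unit ball around $P_0[\theta]$. Its fixed point $P_\mu[\theta]=P_0[\theta]+O(\mu)$ has the stated regularity by the implicit function theorem. The remaining claims follow by perturbation after reducing $\mu_0$.
\end{proof}

For small $|\mu|$, the quasi-static model thus reduces to the nonlocal heat equation
\begin{equation}\label{reduced}
\theta_\tau+A\theta=H_\mu(\theta):=a(\theta)\big\langle(\partial_tP_\mu[\theta])^2\big\rangle.
\end{equation}
The map $H_\mu$ takes values in $\Cc$ and is $C^2$ in $(\mu,\theta)$ with bounded derivatives. For $\mu=0$, it is defined on all of $\Cc$.

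\section{Validity of the quasi-static model}\label{Sec:Averaging}

In this section $\mu\in\R$ is arbitrary.

\begin{theorem}\label{Thm:Averaging}
Let $T>0$, $\alpha\in(0,1]$, and $\Theta_0\in Y$. Let $(P,\theta)\in C^{0,\alpha}([0,T];\Xper\times\Cc)$ solve \eqref{quasistatic}, and assume that $(P(\tau),\theta(\tau))$ is stable for every $\tau$. Then there exist $\delta,c>0$ and, for every $R>0$, constants $\eps_0,C>0$ with the following property. If $\eps\leq\eps_0$ and
\[
e_0:=\|U_0-(P(0)-G)[0]\|_\Hc\leq R,\qquad|\mu|e_0\leq\delta,
\]
then \eqref{problem} has a unique solution on $[0,T/\eps]$. It is non-degenerate and satisfies
\begin{equation}\label{error}
\begin{aligned}
\|\Theta(t)-\theta(\eps t)\|_\infty&\leq C\eps^\alpha,\\
\|p(t)-P(\eps t;t)\|_{H^2}+\|p_t(t)-P_t(\eps t;t)\|_{H^1}&\leq C\big(\eps^\alpha+e_0e^{-ct}\big).
\end{aligned}
\end{equation}
If all pairs are $(K,\ell)$-stable, then $\delta$ and $c$ depend on $(\mu,P,\theta)$ only through $K$ and $\ell$, while $\eps_0$ and $C$ depend in addition on $R$, $T$, $\alpha$, and the H\"older norm of $(P,\theta)$.
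\end{theorem}

We construct the solution in blocks of $\ell$ periods. On each block the temperature hardly changes, while the acoustic transient is halved.

\begin{lemma}\label{Lem:block}
Given $K$ and $\ell$, there exist $\delta_0\in(0,1/2)$ and $C_0$ and, for every $R>0$, constants $\eps_R,C_R>0$ with the following property. Let $(P,\theta)$ be $(K,\ell)$-stable, let $\eps\leq\eps_R$, and let $(U_0,\Theta_0)\in\Xc$ satisfy
\[
e:=\|U_0-(P-G)[0]\|_\Hc\leq R,\quad|\mu|e\leq\delta_0,\quad\eta:=\sup_{t\leq\ell}\|e^{-\eps tA}\Theta_0-\theta\|_\infty\leq\delta_0.
\]
Then \eqref{problem} has a non-degenerate solution on $[0,\ell]$, which is a $C^2$ function of the data. With $\eta'=\eta+C_R\eps\leq 2\delta_0$, it satisfies
\begin{equation}\label{block_est}
\begin{gathered}
\sup_{t\leq\ell}\|\Theta(t)-\theta\|_\infty\leq\eta',\qquad\|p-P\|_{X(0,\ell)}\leq C_0(e+\eta'),\\
\|(p-P)[\ell]\|_\Hc\leq\tfrac12e+C_0\eta'.
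\end{gathered}
\end{equation}
Moreover, solutions of $L_{p,\Theta}v=f$ satisfy \eqref{linear_est} with constant $C_0$, and
\begin{equation}\label{block_lin}
\|v[\ell]\|_\Hc\leq\tfrac12\|v[0]\|_\Hc+C_0\|f\|_{L^2(0,\ell;L^2)}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $K$ and $\ell$. For $p=P+v$, the pressure equation reads
\[
L_{P,\theta}v=\mathcal N(v,\Theta):=-\Fc(P,\Theta)+(L_{P,\theta}-L_{P,\Theta})v+\mu k(\Theta)(v^2)_{tt}.
\]
Let $r=C_1(e+\eta')$ with $C_1\geq1$, and consider the ball
\[
\mathcal B=\big\{(v_*,\Theta_*)\in X_0(0,\ell)\times C([0,\ell];\Cc):\ \|v_*\|_X\leq r,\ \ \sup|\Theta_*-\theta|\leq\eta'\big\}.
\]
We map $(v_*,\Theta_*)\in\mathcal B$ to $(v,\Theta)$, where $L_{P,\theta}v=\mathcal N(v_*,\Theta_*)$ with $v[0]=U_0-(P-G)[0]$, and where $\Theta$ is the right-hand side of \eqref{Duhamel} evaluated at $(P+v_*,\Theta_*)$.

We will take $\eps_R$ so small that $\eta'\leq2\delta_0$. Then $|\mu|r\leq CC_1\delta_0$. Since $\Fc(P,\theta)=0$,
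\[
\|\mathcal N(v_*,\Theta_*)\|_{L^2(L^2)}\leq C(\eta'+\eta'r+|\mu|r^2)\leq C\eta'+CC_1\delta_0r.
\]
By Lemma~\ref{Lem:linear}, we obtain $\|v\|_X\leq r$ by choosing first $C_1$ large and then $\delta_0$ small. Since $r\leq C_1(R+1)$, estimates \eqref{bilinear} and \eqref{semigroup} give $\sup|\Theta-\theta|\leq\eta+C_R\eps$ for a suitable $C_R$. Hence $\mathcal B$ is mapped into itself.

The Lipschitz constant of $v$ with respect to $v_*$ is at most $CC_1\delta_0$, which we make smaller than $1/4$. With respect to $\Theta_*$ it is at most some $C_R'$, while that of $\Theta$ with respect to both variables is at most $C_R'\eps$. For small $\eps$, the map is therefore a contraction in the norm $\|v\|_X+\eps^{-1/2}\sup|\Theta|$. Its fixed point is a solution, and $\Theta\in C([0,\ell];Y)$ by \eqref{bilinear}--\eqref{semigroup}. The last estimate in \eqref{block_est} follows from $\|v[\ell]\|_\Hc\leq e/4+C\|\mathcal N\|_{L^2(L^2)}$ after reducing $\delta_0$.

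Both $\sup|\mu k(\Theta)p-\mu k(\theta)P|$ and the operator norm of $L_{p,\Theta}-L_{P,\theta}$ are bounded by $C(\eta'+|\mu|r)\leq CC_1\delta_0$. For small $\delta_0$, this yields non-degeneracy and, by Lemma~\ref{Lem:linear}, the claims about $L_{p,\Theta}$. The $C^2$ dependence follows from the implicit function theorem, applied to the fixed-point equation, and Lemma~\ref{Lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Averaging}]
By compactness, all pairs $(P(\tau),\theta(\tau))$ are $(K,\ell)$-stable for some $K$ and $\ell$. Set $\delta=\delta_0/2$, $t_j=j\ell$, $\tau_j=\eps t_j$, $I_j=[t_j,t_{j+1}]$, and
\[
e_j=\|(p-P(\tau_j))[t_j]\|_\Hc,\qquad d_j=\sup_{t\leq\min\{t_j,T/\eps\}}\|\Theta(t)-\theta(\eps t)\|_\infty,
\]
where $e_j$ is only considered if $\tau_j\leq T$. Duhamel's formula for $\theta$ on an interval of length $s\leq T/2$ adjacent to $\tau$, together with H\"older continuity, gives $\|e^{-sA}\theta(\tau)-\theta(\tau)\|_\infty\lesssim s^\alpha$.

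Suppose that $\tau_j\leq T$, that the solution exists on $[0,t_j]$, and that
\begin{equation}\label{bootstrap}
e_i\leq R+1,\qquad|\mu|e_i\leq\delta_0,\qquad d_i\leq\delta_0/2\qquad\text{for }i\leq j.
\end{equation}
This is true for $j=0$. For small $\eps$, Lemma~\ref{Lem:block} applies on each $I_i$, $i\leq j$, with the pair $(P(\tau_i),\theta(\tau_i))$ and $\eta\leq d_i+C\eps^\alpha$. The solution thus extends to $[0,t_{j+1}]$, and
\begin{equation}\label{on_block}
\sup_{I_i}\|\Theta-\theta(\tau_i)\|_\infty+\|p-P(\tau_i)\|_{X(I_i)}\lesssim e_i+d_i+\eps^\alpha.
\end{equation}
Since $\|P(\tau_{i+1})-P(\tau_i)\|_{\Xper}\lesssim\eps^\alpha$, we also have $e_{i+1}\leq\frac12e_i+C(d_i+\eps^\alpha)$. The sequence $(d_i)$ is non-decreasing, so
\begin{equation}\label{e_bound}
e_i\leq2^{-i}e_0+C(d_i+\eps^\alpha),\qquad i\leq j+1.
\end{equation}

Let $h(\tau;t)=a(\theta(\tau))\big(P_t(\tau;t)^2-\langle P_t(\tau)^2\rangle\big)$. By \eqref{bilinear}, this function satisfies the hypotheses of Lemma~\ref{Lem:oscillation}. By \eqref{on_block}, for $s\in I_i\cap[0,T/\eps]$ the difference of the two heat sources is
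\[
a(\Theta)p_t^2-a(\theta(\eps s))\langle P_t(\eps s)^2\rangle=h(\tau_i;s)+g_i(s),\qquad\|g_i\|_{L^1(\Cc)}\lesssim e_i+d_i+\eps^\alpha.
\]
Subtracting the two Duhamel formulas and using Lemma~\ref{Lem:oscillation} and \eqref{e_bound}, we find
\[
d_{n+1}\lesssim\eps+\eps\sum_{i\leq n}(e_i+d_i+\eps^\alpha)\lesssim\eps^\alpha+\eps\sum_{i\leq n}d_i,\qquad n\leq j.
\]
As $\eps j\leq T$, the discrete Gronwall inequality gives $d_{j+1}\lesssim\eps^\alpha$, and then $e_{j+1}\leq2^{-j-1}e_0+C\eps^\alpha$. The constants do not depend on $j$. For small $\eps$, this proves \eqref{bootstrap} with $j+1$ in place of $j$ and closes the induction. Estimate \eqref{error} follows from \eqref{on_block} and the H\"older continuity of $P$. Uniqueness is Lemma~\ref{Lem:unique}.
\end{proof}

\begin{remark}
The rate $O(\eps)$ obtained for $\alpha=1$ cannot be improved. Let $\tau\in(0,T)$, $n=\lfloor\tau/\eps\rfloor$, and $D(t)=(\Theta(t)-\theta(\eps t),\varphi)$ with $\varphi\in C_c^\infty(\Om)$. The two heat equations and the estimates above give
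\[
D(n+s)-D(n)=\eps\int_0^s(h(\tau;t),\varphi)\dd t+O(\eps^2),\qquad0\leq s\leq1.
\]
The temperature error is therefore of exact order $\eps$, unless the heat source $a(\theta)P_t^2$ does not depend on $t$.
\end{remark}

\section{Global well-posedness of the nonlinear problem}\label{Sec:Global}

For small Mach numbers, the stability hypothesis holds automatically. Since the constant $\Lambda$ in \eqref{heating_bound} does not depend on the temperature, we can then continue solutions for all times.

\begin{theorem}\label{Thm:Global}
For every $R>0$ there exist $\eps_0,\mu_0,C>0$ such that the following holds whenever $\eps\leq\eps_0$, $|\mu|\leq\mu_0$, and $\|(U_0,\Theta_0)\|_\Xc\leq R$.
\begin{itemize}
\item[(i)] Problem \eqref{problem} has a unique global solution. It satisfies $1-2\mu k(\Theta)p\geq1/2$ and, for all $t\geq0$,
\begin{gather}
\|p\|_{X(t,t+1)}+\|\Theta(t)\|_Y\leq C,\notag\\
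\|\Theta(t)\|_\infty\leq e^{-\eps Wt}\|\Theta_0\|_\infty+\frac{a_1\Lambda^2}{W}+1.\label{temp_bound}
\end{gather}
\item[(ii)] Equation \eqref{reduced} has a unique global solution $\theta$ with $\theta(0)=\Theta_0$. For every $T>0$ and $\eps\leq\eps_1(R,T)$, estimates \eqref{error} hold on $[0,T/\eps]$ with $P=P_\mu[\theta]$ and $\alpha=1/8$. They hold with $\alpha=1$ if $\Theta_0\in\Htwo$ and $\|A\Theta_0\|_{L^\infty}\leq R$. The constants are uniform in $\mu$ and the data.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M=\sup_{\|\theta\|_Y\leq R}\|\theta\|_\infty+a_1\Lambda^2/W+1$, and take $\mu_0,K,\ell$ from Proposition~\ref{Prop:periodic}. We keep the notation $t_j$, $I_j$, but now compare the pressure with the periodic field at the actual temperature:
\[
P^j=P_\mu[\Theta(t_j)],\qquad e_j=\|(p-P^j)[t_j]\|_\Hc.
\]
Fix $R_1$ such that $e_0\leq R_1-1$ for all admissible data. Put $R_2=\sqrt\ell K+C_0(R_1+1)$, and reduce $\mu_0$ so that $\mu_0R_1\leq\delta_0/2$.

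(i) Suppose that the solution exists and satisfies \eqref{temp_bound} on $[0,t_j]$, that $e_i\leq R_1$ for $i\leq j$, and that $\|p\|_{X(I_i)}\leq R_2$ for $i<j$. By \eqref{bilinear}--\eqref{semigroup},
\[
\|\Theta(t)\|_Y\leq R+CR_2^2\int_0^\infty\tau^{-7/8}e^{-W\tau/2}\dd\tau,\qquad t\leq t_j.
\]
In view of \eqref{slow}, Lemma~\ref{Lem:block} applies on each $I_i$, $i\leq j$, with the pair $(P^i,\Theta(t_i))$ and $\eta\lesssim\eps^{1/8}$. It extends the solution to $[0,t_{j+1}]$ and gives $\|p\|_{X(I_j)}\leq R_2$. Since $P_\mu[\cdot]$ is Lipschitz continuous,
\begin{equation}\label{recursion}
e_{i+1}\leq\tfrac12e_i+C\eps^{1/8}
\end{equation}
for $i<j$. It follows that $\|p-P^i\|_{X(I_i)}\lesssim2^{-i}+\eps^{1/8}$ for $i\leq j$. Together with \eqref{heating_bound}, this yields
\[
\int_n^{n+1}\|p_t\|_\infty^2\dd t\leq\Lambda^2+C\big(2^{-n/\ell}+\eps^{1/8}+|\mu|\big),\qquad0\leq n<t_{j+1}.
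\]
We insert this into \eqref{Duhamel} and use $\eps\sum_{0\leq n\leq t}e^{-\eps W(t-n-1)}\leq W^{-1}+C\eps$. For $t\leq t_{j+1}$, we obtain
\[
\|\Theta(t)\|_\infty\leq e^{-\eps Wt}\|\Theta_0\|_\infty+\frac{a_1\Lambda^2}{W}+C\big(\eps^{1/8}+|\mu|\big).
\]
The constants do not depend on $j$. For small $\eps_0$ and $\mu_0$, estimate \eqref{temp_bound} therefore holds on $[0,t_{j+1}]$. In particular, $\|\Theta(t_{j+1})\|_\infty\leq M$, so \eqref{recursion} also holds for $i=j$ and gives $e_{j+1}\leq R_1$. This closes the induction. Since $p$ and $\Theta$ are uniformly bounded, a final reduction of $\mu_0$ gives $1-2\mu k(\Theta)p\geq1/2$.

(ii) On the ball $\|\theta\|_\infty\leq M$, the map $H_\mu$ is Lipschitz continuous and bounded by $a_1(\Lambda^2+C\mu_0)$. For small $\mu_0$, Picard iteration and \eqref{semigroup} give a global solution with $\|\theta\|_\infty\leq M-1/2$. The equation is autonomous, so Gronwall's inequality yields
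\[
\|\theta(\tau+s)-\theta(\tau)\|_\infty\leq C_T\|\theta(s)-\Theta_0\|_\infty\lesssim\|e^{-sA}\Theta_0-\Theta_0\|_\infty+s,\qquad\tau,s\leq T.
\]
The right-hand side is $O(s^{1/8})$ by \eqref{slow}, and $O(s)$ if $A\Theta_0$ is bounded. Hence Theorem~\ref{Thm:Averaging} applies to $(P_\mu[\theta],\theta)$ with uniform constants.
\end{proof}

\begin{remark}
The heating in Theorem~\ref{Thm:Global} can indeed be large. Let $\inf a>0$ and $G=sG^1$ with $G_t^1\not\equiv0$, and let $\phi_0>0$ be the first Dirichlet eigenfunction. By \eqref{q_free}, $\langle\|\partial_tP_0[\theta]\|_{H^2}^2\rangle\lesssim s^2$ for all $\theta$. Ehrling's inequality
\[
\|f\|_{L^2(\partial\Om)}\leq\delta\|f\|_{H^2}+C_\delta\|\phi_0^{1/2}f\|_{L^2},
\]
applied to $f=\partial_tP_0[\theta]$, then gives $(H_0(\theta),\phi_0)\gtrsim s^2$. Testing \eqref{reduced} with $\phi_0$ shows that $\|\theta(1)\|_\infty\gtrsim s^2$ if $\Theta_0=0$ and $\mu=0$. By part~(ii), the same lower bound holds for $\|\Theta(1/\eps)\|_\infty$ when $\eps$ and $|\mu|$ are small. It matches the order of \eqref{temp_bound} for large $s$.
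\end{remark}

\subsection*{Convergence of the period map}
To transfer long-time behavior from \eqref{reduced} to \eqref{problem}, we need convergence of derivatives as well. Let
\[
\Phi:(U_0,\Theta_0)\mapsto\big((p-G)[T_0],\Theta(T_0)\big)
\]
be the period map of \eqref{problem}. Let $S_T$ be the time-$T$ map of \eqref{reduced} for $\mu=0$, and set
\[
\mathcal U(\theta)=(P_0[\theta]-G)[0],\qquad\Phi_T(U,\theta)=\big(\mathcal U(S_T\theta),S_T\theta\big).
\]

\begin{proposition}\label{Prop:C1}
Let $\eps\to0$, $\mu\to0$, and $\eps NT_0\to T>0$ with $N\in\mathbb N$. On every ball of $\Xc$, the maps $\Phi^N$ are eventually bounded in $C^2$ and converge to $\Phi_T$ in $C^1$.
\end{proposition}

\begin{proof}
Since $H_\mu-H_0=O(\mu)$, Theorem~\ref{Thm:Global}(ii) gives uniform convergence in $\Hc\times\Cc$. At slow times near $T$, both temperatures are bounded in $D(A^{15/16})$ by \eqref{semigroup}. By interpolation, the convergence is uniform in $\Xc$.

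The first and second derivatives $(v,\vartheta)$ of $(p,\Theta)$ with respect to the data solve
\[
L_{p,\Theta}v=-D_\theta\Fc(p,\Theta)\vartheta+f,\qquad\vartheta_t+\eps A\vartheta=\eps\big(2a(\Theta)p_tv_t+a'(\Theta)p_t^2\vartheta+g\big).
\]
Restrict attention to the blocks that meet $[0,N]$, and put
\[
D=\|(v[0],\vartheta(0))\|_\Xc+\sup_j\|f\|_{L^2(I_j;L^2)}+\sup_t\|g\|_{L^2},\qquad y(t)=\sup_{s\leq t}\|\vartheta(s)\|_Y.
\]
Iterating \eqref{block_lin} and using \eqref{linear_est} on the last block, we find
\[
\|v[t]\|_\Hc+\|v\|_{X(t_j,t)}\lesssim D+y(t),\qquad t\in I_j.
\]
Duhamel's formula then gives
\[
y(t)\lesssim D+\eps\int_0^t(\eps(t-s))^{-7/8}y(s)\dd s,
\]
and the singular Gronwall inequality in the slow time yields $y\lesssim D$. For first derivatives, $f=g=0$. For second derivatives the initial values vanish, and $f$ and $g$ are bilinear in the first derivatives and hence bounded by \eqref{bilinear}. This proves the $C^2$ bound.

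Finally, we apply Landau's inequality
\begin{equation}\label{Landau}
\|D\Psi(x)\|\leq\frac2s\sup_{B(x,s)}\|\Psi\|+\frac s2\sup_{B(x,s)}\|D^2\Psi\|
\end{equation}
to differences $\Psi$ of two of the maps $\Phi^N$. It shows that their derivatives converge uniformly on every ball.
\end{proof}

\begin{remark}\label{Rem:periodic}
Let $\theta_*$ be a linearly exponentially stable equilibrium of \eqref{reduced} with $\mu=0$. For large $T$, the derivative of $\Phi_T$ at $(\mathcal U(\theta_*),\theta_*)$ has norm less than $1/2$. For small $\eps$ and $|\mu|$, both $\Phi^N$ and $\Phi^{N+1}$ are then contractions of a small ball around this point. They commute, so they have the same fixed point, which is thus fixed by $\Phi$. Hence \eqref{problem} has an exponentially stable periodic solution whose temperature is close to $\theta_*$.
\end{remark}

\section{Long-time dynamics of the thermal lens}\label{Sec:Dynamics}

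We now take $b$ constant, as in~\cite{NS1}, and allow any period $T_0$. Let $\B$ be the closed unit ball of $\R^m$.

\begin{theorem}\label{Thm:Dynamics}
Let $d\in\{2,3\}$, $q'(0)\neq0$, and $a(0)>0$. Let $m\in\mathbb N$ and $\delta>0$. Let $\mathbf v$ be a smooth vector field on $\B$ that points strictly inward on $\partial\B$, and let $\psi_0$ be its time-one map.

For every sufficiently small constant $b>0$ there is a smooth periodic source $G$, consisting of finitely many time-harmonic terms, with the following property. For all sufficiently small $\eps$ and $|\mu|$, there exist $N\in\mathbb N$, a $C^1$ embedding $\iota:\B\to\Xc$, and a $C^1$ map $\psi:\B\to\B$ such that
\[
\Phi^N\circ\iota=\iota\circ\psi,\qquad\|\psi-\psi_0\|_{C^1(\B)}\leq\delta.
\]
Under iteration of $\Phi^N$, the manifold $\iota(\B)$ attracts at an exponential rate an open subset of $\Xc$ that contains $\iota(\operatorname{int}\B)$.
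\end{theorem}

We first determine a family of heating laws that can be produced from the boundary. We then build $\mathbf v$ from these laws, and finally return to \eqref{problem} by means of Proposition~\ref{Prop:C1}.

\subsection*{Choice of acoustic modes}
Let $\lambda_0<\lambda_1<\dots$ be the distinct Dirichlet eigenvalues of $-\Delta$, with real eigenspaces $E_n$ and orthogonal projections $\Pi_n$. For $\vartheta\in\Cc$, let $M_n(\vartheta)$ be the symmetric operator $e\mapsto\Pi_n(\vartheta e)$ on $E_n$. We write $f\otimes g$ for the operator $\zeta\mapsto(g,\zeta)f$. Let $(c_j)$ enumerate the functions $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ with $\xi\in\mathbb Q^d$. The next lemma provides a background temperature $\chi$ that splits off one mode from every eigenspace.

\begin{lemma}\label{Lem:modes}
There is a function $h_*=1+\sum_j\beta_jc_j$ with $\sum_j|\beta_j|<1$ such that, for $\chi=A^{-1}h_*$, every $M_n(\chi)$ has a simple eigenvalue $m_n$. If $\phi_n\in E_n$ are corresponding normalized eigenvectors, then the functions $\phi_n^2$ span an infinite-dimensional space.
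\end{lemma}

\begin{proof}
Fix $n$. The set of $\beta\in\ell^1$ for which $M_n(\chi)$ has a simple eigenvalue is open. We show that it is dense. The range of the linear map $\beta\mapsto M_n(A^{-1}\sum\beta_jc_j)$ is finite-dimensional, hence closed. Since the $c_j$ span a dense subspace of $\Cc$, this range contains $M_n(\varphi)$ for all $\varphi\in C_c^\infty(\Om)$. Letting $\varphi$ tend to a suitable Dirac mass, we see that it contains $e\otimes e$ for some $e\in E_n\setminus\{0\}$.

Any symmetric operator $M$ on $E_n$ has an eigenspace that is not orthogonal to $e$. By first-order perturbation theory, exactly one of the eigenvalues of $M+s\,e\otimes e$ emanating from this eigenspace has a nonzero derivative at $s=0$. That eigenvalue is simple for small $s\neq0$. This proves density, and Baire's theorem provides $h_*$.

We have $\|\phi_n^2\|_{L^1}=1$, whereas $|\Delta\phi_n^2|=2\lambda_n\phi_n^2\geq2\lambda_n/|\Om|$ at a maximum point of $\phi_n^2$. The norms of $L^1(\Om)$ and $C^2(\overline\Om)$ are thus not equivalent on the span of the $\phi_n^2$, so this span has infinite dimension.
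\end{proof}

We fix these modes, with $\phi_0>0$, and define
\[
\Wc_n=\big\{\phi_nu:\ u\in C^\infty(\overline\Om;\R),\ (\Delta+\lambda_n)u=0\big\}.
\]
No boundary condition is imposed on $u$. Note that $\phi_n^2\in\Wc_n$.

\begin{lemma}\label{Lem:rank}
For every $n$, the bilinear form $(A^{-1}w,w')$ on $\Wc_0\times\Wc_n$ has infinite rank.
\end{lemma}

\begin{proof}
We use solutions with a singularity just outside $\Om$, a device familiar from inverse problems~\cite{Alessandrini}. The form is an inner product on $H^{-1}(\Om)$, whose norm we denote by $\|\cdot\|_*$. By Rellich's identity, there is a point $x_0\in\partial\Om$ with $\nabla\phi_n(x_0)\neq0$. By Hopf's lemma, $\nabla\phi_0(x_0)\neq0$. Both gradients are parallel to the outer normal $\mathbf n$ at $x_0$, so $|\phi_0-\varkappa\phi_n|\lesssim|x-x_0|^2$ for some constant $\varkappa$.

Let $x_s=x_0+s\mathbf n$ and $r=|x-x_s|$. For small $s>0$ and $x\in\Om$, we have $r\geq s$, $|x-x_0|\leq2r$, and $\operatorname{dist}(x,\partial\Om)\leq r$. Let $\Sigma$ be a spherical harmonic of degree five with $\Sigma(-\mathbf n)>0$, evaluated at $(x-x_s)/r$. With the Bessel function $Y_{4+d/2}$, a suitable multiple $u_{\lambda,s}$ of $r^{1-d/2}Y_{4+d/2}(\sqrt\lambda r)\Sigma$ solves $(\Delta+\lambda)u=0$ on $\overline\Om$ and satisfies
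\[
u_{\lambda,s}=r^{-3-d}\Sigma+O(r^{-2-d}).
\]
Set $w_s=\phi_0u_{\lambda_0,s}\in\Wc_0$ and $w_s'=\varkappa\phi_nu_{\lambda_n,s}\in\Wc_n$. Then $|w_s-w_s'|\lesssim r^{-1-d}$, and Hardy's inequality gives
\[
\|w_s-w_s'\|_*\lesssim\|\operatorname{dist}(\cdot,\partial\Om)(w_s-w_s')\|_{L^2}\lesssim\|r^{-d}\|_{L^2}\lesssim s^{-d/2}.
\]
On the other hand, $w_s\gtrsim s^{-2-d}$ on a ball of radius comparable to $s$ around $x_0-s\mathbf n$. Testing with a bump function on this ball yields $\|w_s\|_*\gtrsim s^{-1-d/2}$.

The distance from $\hat w_s=w_s/\|w_s\|_*$ to $\Wc_n$ therefore tends to zero. Moreover, $\hat w_s\rightharpoonup0$ in $H^{-1}(\Om)$, because $w_s$ stays bounded on compact subsets of $\Om$. The orthogonal projections of $\hat w_s$ onto the closure of $\Wc_n$ thus tend weakly to zero, while their norms tend to one. They cannot all lie in a finite-dimensional space.
\end{proof}

\subsection*{Attainable heating laws}
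Under the substitution $\theta=\eta(\vartheta_*+\zeta)$ with $\eta>0$ and $\vartheta_*\in\Htwo$, equation \eqref{reduced} with $\mu=0$ becomes
\begin{equation}\label{rescaled}
\zeta_\tau+A\zeta=\widetilde H(\zeta):=\eta^{-1}H_0\big(\eta(\vartheta_*+\zeta)\big)-A\vartheta_*.
\end{equation}
We call a $C^1$ map $F:\Cc\to\Cc$ \emph{attainable} if for all $R,\delta'>0$ there exist $\gamma>0$ and $\vartheta_*$ with the following property: for every small $\eta>0$ and $b=\gamma\eta$, there is a source as in Theorem~\ref{Thm:Dynamics} such that $\|\widetilde H-F\|_{C^1}\leq\delta'$ on $\{\|\zeta\|_\infty\leq R\}$. In this subsection, convergence of maps means $C^1$ convergence on bounded subsets of $\Cc$. Limits of attainable maps are attainable.

\begin{proposition}\label{Prop:attainable}
Every finite sum of the following maps is attainable:
\begin{equation}\label{laws}
\begin{aligned}
&\zeta\mapsto(w',\zeta)\,w,&&w,w'\in\Wc_n,\\
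&\zeta\mapsto\rho\,\phi_n^2\cos\big(\xi\,(\zeta,\phi_n^2)+\alpha\big),\qquad&&\rho\geq0,\ \ \xi,\alpha\in\R.
\end{aligned}
\end{equation}
The index $n$ may vary from term to term.
\end{proposition}

\begin{proof}
\emph{Step 1: A single tone.} Fix $\gamma>0$. Let $\lambda>0$, and let $E$ be the complexified Dirichlet eigenspace for $\lambda$, possibly trivial. Define $\Pi$ and $M(\vartheta)$ as above. Choose $u\in C^\infty(\overline\Om;\mathbb C)$ with $(\Delta+\lambda)u=0$, an element $c\in E$, and $z\in\mathbb C$ with
\begin{equation}\label{Imz}
\operatorname{Im}z=\gamma\kappa_\lambda,\qquad\kappa_\lambda:=-\sqrt{\lambda q(0)}/q'(0)\neq0.
\end{equation}
Let $\tilde u\in C^\infty(\overline\Om;\mathbb C)$ be any solution of $(\Delta+\lambda)\tilde u=c-z\Pi u$. Put $\eta'=\eta\lambda q'(0)/q(0)$, and let the frequency $\omega=\omega(\eta)>0$ satisfy
\[
\omega^2=\lambda\big(q(0)+\eta q'(0)\operatorname{Re}z\big)+o(\eta).
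\]
For $\mu=0$, $b=\gamma\eta$, and temperature $\eta\vartheta$, consider the periodic field $\operatorname{Re}(\hat Pe^{i\omega t})$ with boundary values $\hat P=u+\eta'\tilde u$. Its amplitude solves $\Delta\hat P+\omega^2(q(\eta\vartheta)+i\omega b)^{-1}\hat P=0$. By Taylor expansion, this equation has the form
\[
(\Delta+\lambda)\hat P=\eta'\mathcal Z_\eta\hat P,\qquad\mathcal Z_\eta\to\vartheta-z\quad\text{as }\eta\to0.
\]
Write $\hat P=u+\eta'\tilde u+e+r$ with $e\in E$ and $r\in\Htwo\cap E^\perp$. Projecting the equation, we obtain
\[
\Pi(\mathcal Z_\eta\hat P)=c-z\Pi u,\qquad(\Delta+\lambda)r=\eta'(I-\Pi)(\mathcal Z_\eta\hat P).
\]
This is a linear system for $(e,r)$. Together with its derivative in $\vartheta$, it converges in norm to the system
\[
(M(\vartheta)-z)e+\Pi(\vartheta r)=c-\Pi(\vartheta u),\qquad(\Delta+\lambda)r=0.
\]
The limit system is uniformly invertible, because $M(\vartheta)$ is symmetric and $z\notin\R$. Hence, with values in $H^2(\Om)$,
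\begin{equation}\label{tone}
\hat P\to\mathcal T(\vartheta):=u+(M(\vartheta)-z)^{-1}\big(c-\Pi(\vartheta u)\big).
\end{equation}

\emph{Step 2: Superposition.} Take finitely many tones $\mathcal T_j$ with the same $\gamma$. The $o(\eta)$ freedom allows us to choose their frequencies $\omega_j$ rational and distinct. Let $G$ be the harmonic extension of the sum of their boundary values, with weights $\sqrt{2\eta/a(0)}/\omega_j$. Then $G$ is periodic, and the cross terms in $\langle P_t^2\rangle$ vanish. Therefore,
\begin{equation}\label{superposition}
\eta^{-1}H_0(\eta\vartheta)\to\sum_j|\mathcal T_j(\vartheta)|^2\qquad\text{as }\eta\to0.
\end{equation}

\emph{Step 3: The background temperature.} Let $\mathscr C_\gamma$ be the convex cone of maps of the form $h_0+\sum_j|\mathcal S_j|^2$. Here $h_0\in\Cc$ is arbitrary and independent of $\zeta$, the sum is finite, and each $\mathcal S_j$ has the form
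\begin{equation}\label{simple_tone}
\mathcal S(\zeta)=u+\phi_n\,\frac{c-(\zeta,\phi_nu)}{(\zeta,\phi_n^2)-z}
\end{equation}
with $c\in\mathbb C$ and with $u$, $z$ as in Step 1 for $\lambda=\lambda_n$. We claim that these maps are attainable with $\vartheta_*=s\chi$ and $s$ large.

At $\vartheta=s\chi+\zeta$, the tone \eqref{tone} with parameters $u$, $c\phi_n+s\Pi_n(\chi u)$, and $z+sm_n$ equals
\[
u+\big(s(M_n(\chi)-m_n)+M_n(\zeta)-z\big)^{-1}\big(c\phi_n-\Pi_n(\zeta u)\big).
\]
Since $m_n$ is simple, block inversion shows that the inverse tends to $((\zeta,\phi_n^2)-z)^{-1}\phi_n\otimes\phi_n$ as $s\to\infty$. Hence this tone tends to \eqref{simple_tone}.

In view of \eqref{rescaled} and \eqref{superposition}, it remains to approximate $A\vartheta_*+h_0=sh_*+h_0$ by further tones. By density, we may assume that $h_0$ is a finite combination of the $c_j$. For large $s$, we then have $sh_*+h_0=s+\sum\beta_j'c_j$ with $\sum|\beta_j'|<s$. This is a uniformly convergent combination of the functions $1$ and $1\pm c_j$ with non-negative coefficients. Moreover,
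\[
1+\cos(\xi\cdot x+\alpha)=\tfrac12\big|e^{i(\xi'+\xi/2)\cdot x+i\alpha}+e^{i(\xi'-\xi/2)\cdot x}\big|^2.
\]
As $d\geq2$, we can choose $\xi'\perp\xi$ such that $\lambda=|\xi'|^2+|\xi|^2/4$ is positive and not an eigenvalue. Both plane waves then solve $(\Delta+\lambda)u=0$, and \eqref{tone} reduces to $\mathcal T=u$. Truncating the series proves the claim.

\emph{Step 4: Linear laws.} In \eqref{simple_tone}, replace $u$ by $\sqrt\gamma u$, and take $c=0$ and $z=\gamma z_0$ with $\operatorname{Im}z_0=\kappa_{\lambda_n}$. With $w=\phi_nu$, we obtain
\[
|\mathcal S(\zeta)|^2-\gamma|u|^2=2\operatorname{Re}\big(z_0^{-1}(w,\zeta)\,\overline w\big)+O(1/\gamma)\qquad\text{as }\gamma\to\infty.
\]
Real $w$ and $\operatorname{Re}z_0=\pm1$ give positive multiples of $\pm w\otimes w$. The choice $w=w_1+iw_2$ and $\operatorname{Re}z_0=0$ gives $2\kappa_{\lambda_n}^{-1}(w_1\otimes w_2-w_2\otimes w_1)$. Every $w\otimes w'$ with $w,w'\in\Wc_n$ is a sum of such operators. On a given ball, it is therefore within $O(1/\gamma)$ of $\mathscr C_\gamma$.

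\emph{Step 5: Nonlinear laws.} For $u=0$ and $\operatorname{Re}z=s$, we have $|\mathcal S|^2=|c|^2\phi_n^2/((y-s)^2+\Gamma^2)$, where $y=(\zeta,\phi_n^2)$ and $\Gamma=\gamma|\kappa_{\lambda_n}|$. Consider the Poisson integral
\[
\frac\Gamma\pi\int_\R\frac{1+\cos(\xi s+\alpha)}{(y-s)^2+\Gamma^2}\dd s=1+e^{-\Gamma|\xi|}\cos(\xi y+\alpha).
\]
Its Riemann sums have non-negative weights and converge in $C^1_{\textup{loc}}(\R)$, and the constant term can be cancelled by $h_0$. Hence the second law in \eqref{laws} lies in the closure of $\mathscr C_\gamma$ for every $\gamma$. Since $\mathscr C_\gamma$ is closed under addition, taking $\gamma$ large completes the proof.
\end{proof}

\subsection*{Construction of the vector field}
We extend $\mathbf v$ to a smooth vector field on $\R^m$ supported in $2\B$. The linear laws will be used to create $m$ neutral thermal modes, and the nonlinear laws to drive them.

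\begin{lemma}\label{Lem:design}
For every $\delta'>0$ there exist a finite sum $\Kc$ of linear laws from \eqref{laws}, a finite sum $F$ of nonlinear laws from \eqref{laws}, and bounded linear maps $J:\R^m\to\Htwo$ and $V:L^2(\Om)\to\R^m$ such that, with $\Lc=-A+\Kc$,
\[
VJ=I,\qquad\Lc J=0,\qquad V\Lc=0,\qquad\|VF(J\,\cdot)-\mathbf v\|_{C^1(3\B)}\leq\delta',
\]
and $e^{\tau\Lc}$ decays exponentially on $Y\cap\ker V$.
\end{lemma}

\begin{proof}
By Fourier approximation, it suffices to treat a field of the form
\[
\mathbf v(y)=\sum_{n\in\mathcal I}v_n\cos(\xi_n\cdot y+\alpha_n),\qquad v_n,\xi_n\in\R^m.
\]
By Lemma~\ref{Lem:modes}, we can choose the finite index set $\mathcal I$ so that the functions $f_n=\phi_n^2$, $n\in\mathcal I$, are linearly independent.

\emph{Neutral modes.} Let $Z_0$ consist of the elements of $A^{-1}\Wc_0$ that are orthogonal in $L^2(\Om)$ to all $f_n$. By Lemma~\ref{Lem:rank}, each $Z_0\cap\Wc_n^\perp$ has infinite codimension in $Z_0$. A real vector space is not a finite union of proper subspaces. Adding one basis vector at a time, we thus find an $m$-dimensional space $Z\subset Z_0$ with $Z\cap\Wc_n^\perp=\{0\}$ for all $n\in\mathcal I$. We identify $Z$ isometrically with $\R^m$, denote the orthogonal projection onto it by $\Pi_Z$, and put $Q=I-\Pi_Z$. Then
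\[
\Pi_Zf_n=0,\qquad\Pi_Z\Wc_n=Z,\qquad AZ\subset\Wc_0,\qquad\Pi_ZAZ=Z,
\]
where the last identity holds because $A$ is positive. Let $\zeta_1,\dots,\zeta_m$ be a basis of $Z$ that is orthonormal for $(A\,\cdot,\cdot)$. By Bessel's inequality, the self-adjoint operator
\[
B=A-\sum_{i=1}^mA\zeta_i\otimes A\zeta_i
\]
is non-negative with kernel $Z$. It has compact resolvent, and hence a bounded positive inverse $B^{-1}$ on $Z^\perp$.

\emph{Coupling to the resonances.} The matrix $\Gamma_{ln}=(B^{-1}f_n,f_l)$, $l,n\in\mathcal I$, is positive definite. We can therefore choose $w_n,w_n'\in\Wc_n$ such that
\[
\sum_n\Gamma_{ln}\Pi_Zw_n=\xi_l,\qquad\sum_n\Gamma_{ln}\Pi_Zw_n'=v_l.
\]
For small $\sigma>0$ and $\Kc''\in AZ\otimes AZ$, put
\[
\Lc=-B+\sigma\Kc'+\Kc'',\qquad\Kc'=\sum_{n\in\mathcal I}(f_n\otimes w_n+w_n'\otimes f_n).
\]
This operator has the required form. Since $\Pi_Z\Kc'\Pi_Z=0$, its Schur complement on $Z$ is
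\[
\Pi_Z\Lc\Pi_Z-\Pi_Z\Lc Q(Q\Lc Q)^{-1}Q\Lc\Pi_Z=\Pi_Z\Kc''\Pi_Z+O\big((\sigma+\|\Kc''\|)^2\big).
\]
The map $\Kc''\mapsto\Pi_Z\Kc''\Pi_Z$ is an isomorphism onto the space of linear maps of $Z$. By the implicit function theorem, the Schur complement vanishes for some $\Kc''=O(\sigma^2)$. With this choice, the maps
\begin{align*}
J&=\big(I-(Q\Lc Q)^{-1}Q\Lc\big)\big\vert_Z=I+\sigma B^{-1}Q\Kc'+O(\sigma^2),\\
V&=\Pi_Z-\Pi_Z\Lc Q(Q\Lc Q)^{-1}Q=\Pi_Z+\sigma\Pi_Z\Kc'B^{-1}Q+O(\sigma^2)
\end{align*}
satisfy $\Lc J=0$, $V\Lc=0$, and $VJ=I+O(\sigma^2)$. We replace $V$ by $(VJ)^{-1}V$, which does not affect its expansion.

The operator $\Lc$ is a bounded perturbation of $-B$ of size $O(\sigma)$. Its spectrum near zero thus has total multiplicity $m$, which is exhausted by $JZ$, and the rest lies in a half-plane $\operatorname{Re}z\leq-c<0$. Hence $JV$ is the spectral projection for the eigenvalue zero. The analytic semigroup $e^{\tau\Lc}$ decays exponentially on $\ker V$ in the norms of $L^2(\Om)$ and $D(\Lc)=D(A)$, and by interpolation in that of $Y$.

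\emph{The nonlinearity.} The expansions of $J$ and $V$ give
\[
(Jy,f_l)=\sigma\,\xi_l\cdot y+O(\sigma^2|y|),\qquad Vf_l=\sigma v_l+O(\sigma^2).
\]
For $F(\zeta)=\sigma^{-1}\sum_nf_n\cos\big(\sigma^{-1}(\zeta,f_n)+\alpha_n\big)$, we conclude that $VF(J\,\cdot)\to\mathbf v$ in $C^1(3\B)$ as $\sigma\to0$.
\end{proof}

\subsection*{Return to the full problem}
The last ingredient is a standard graph transform (cf.~\cite{HPS,Henry}), which we include in the form needed here. Let $\mathcal E$ be a Banach space with closed unit ball $\B_{\mathcal E}$. Set $D_r=r\B\times\B_{\mathcal E}$ and $\Psi_0(y,e)=(\psi_0(y),0)$.

\begin{lemma}\label{Lem:graph}
There is $\delta_1>0$, depending only on $\psi_0$ and $\delta$, with the following property. Let $\Psi:D_2\to\R^m\times\mathcal E$ be $C^2$ with bounded derivatives, and let $\|\Psi-\Psi_0\|_{C^1(D_2)}\leq\delta_1$. Then $\Psi(D_1)\subset D_1$, and there are $C^1$ maps $h:\B\to\operatorname{int}\B_{\mathcal E}$ and $\psi:\B\to\B$ with
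\[
\Psi(y,h(y))=\big(\psi(y),h(\psi(y))\big),\qquad\|\psi-\psi_0\|_{C^1(\B)}\leq\delta.
\]
On $D_1$, each application of $\Psi$ at least halves $\|e-h(y)\|$.
\end{lemma}

\begin{proof}
The set $D_1$ is mapped into itself because $\psi_0(\B)\subset\operatorname{int}\B$. Multiplying $\Psi-\Psi_0$ by a cut-off function of $y$ that equals one on $\B$, we may assume that $\Psi=(\Psi^1,\Psi^2)$ is defined on $\R^m\times\B_{\mathcal E}$ and is $C\delta_1$-close to $\Psi_0$ in $C^1$. Here and below, $C$ depends only on $\psi_0$.

Let $\mathcal G$ be the set of $C^1$ maps $h:\R^m\to\B_{\mathcal E}$ with $\|Dh\|\leq1$ and $\operatorname{Lip}(Dh)\leq L$. It is complete in the supremum metric, by the Lipschitz version of \eqref{Landau}. For $h\in\mathcal G$, the map $\psi_h=\Psi^1(\cdot,h(\cdot))$ is $C\delta_1$-close to $\psi_0$ in $C^1$, and is hence a diffeomorphism of $\R^m$. Put $h^+=\Psi^2(\cdot,h(\cdot))\circ\psi_h^{-1}$. The chain rule gives
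\[
\|h^+\|_{C^1}\leq C\delta_1,\qquad\operatorname{Lip}(Dh^+)\leq C\delta_1L+C\big(1+\|\Psi\|_{C^2}\big).
\]
So $h^+\in\mathcal G$ if $\delta_1$ is small and $L$ is large. For $(y',e')=\Psi(y,e)$,
\begin{align*}
\|e'-h^+(y')\|&\leq\|\Psi^2(y,e)-\Psi^2(y,h(y))\|+\|h^+(\psi_h(y))-h^+(y')\|\\
&\leq C\delta_1\|e-h(y)\|.
\end{align*}
Thus $h\mapsto h^+$ is a contraction. Its fixed point $h$ and the map $\psi=\psi_h$ have the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dynamics}]
We make four successive approximations, each with a $C^1$ error of at most $\delta_1/4$.

First, we apply Lemma~\ref{Lem:design} with $\delta'$ so small that the time-one map $\tilde\psi_0$ of $VF(J\,\cdot)$ is $\delta_1/4$-close to $\psi_0$ in $C^1(2\B)$.

Second, for small $\nu>0$ we consider
\begin{equation}\label{target}
\zeta_\tau+A\zeta=\Kc\zeta+\nu F(\zeta),\qquad0\leq\tau\leq T:=1/\nu.
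\end{equation}
Writing $\zeta=Jy+r$ with $y=V\zeta$ and $r\in Y\cap\ker V$, we have
\[
y_\tau=\nu VF(Jy+r),\qquad r_\tau=\Lc r+\nu(I-JV)F(Jy+r).
\]
The map $F:Y\to Y$ and its first two derivatives are globally bounded, and $e^{\tau\Lc}$ is bounded on $Y$. By Gronwall's inequality, the derivative $D\zeta$ with respect to the data is bounded on $[0,T]$, uniformly in $\nu$. For data with $|y|\leq2$ and $\|r\|_Y\leq1$, Duhamel's formula then gives
\[
\|r(\tau)\|_Y+\|Dr(\tau)\|\lesssim e^{-c\tau}+\nu.
\]
Omitting $r$ and $Dr$ from the equations for $y$ and $Dy$ therefore causes an error of size $O(\nu)$ in $L^1(0,T)$. By Gronwall's inequality again, the time-$T$ map of \eqref{target} is $O(\nu)$-close in $C^1$ to $(y,r)\mapsto(\tilde\psi_0(y),0)$. We fix $\nu$ so that this error is at most $\delta_1/4$.

Third, the right-hand side of \eqref{target} is attainable by Proposition~\ref{Prop:attainable}. Take a ball of $\Cc$ that contains a unit neighborhood of all the trajectories just considered. If $\widetilde H$ is $\delta''$-close to $\Kc+\nu F$ in $C^1$ on this ball, the singular Gronwall inequality shows that the time-$T$ maps of \eqref{rescaled} and \eqref{target} are $O(\delta'')$-close in $C^1$. Choosing $\delta''$ small determines $\gamma$ and $\vartheta_*$. For every small $b=\gamma\eta$, we obtain a source $G$, which we now fix.

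Fourth, let $\mathcal E=(Y\cap\ker V)\times\Hc$, and introduce coordinates on $\Xc$ by
\[
\Xi(y,r,U')=\big(\mathcal U(\theta)+U',\theta\big),\qquad\theta=\eta(\vartheta_*+Jy+r).
\]
By Proposition~\ref{Prop:periodic}, both $\Xi$ and $\Xi^{-1}$ are $C^2$, with derivatives bounded on bounded sets. The map $\Xi^{-1}\Phi_T\Xi$ applies the time-$T$ map of \eqref{rescaled} to $(y,r)$ and sends $U'$ to zero. It is thus $3\delta_1/4$-close to $\Psi_0$ in $C^1(D_2)$. Let $N=\lfloor T/(\eps T_0)\rfloor$. For small $\eps$ and $|\mu|$, Proposition~\ref{Prop:C1} gives
\begin{equation}\label{final_close}
\|\Xi^{-1}\Phi^n\Xi-\Psi_0\|_{C^1(D_2)}\leq\delta_1,\qquad n\in\{N,N+1\},
\end{equation}
together with a $C^2$ bound. Lemma~\ref{Lem:graph} now proves the theorem, with $\iota(y)=\Xi(y,h(y))$ and the open set $\Xi(\operatorname{int}D_1)$.
\end{proof}

\begin{corollary}\label{Cor:phenomena}
Let $d\in\{2,3\}$, $q'(0)\neq0$, and $a(0)>0$. Each of the following occurs in \eqref{problem} for every sufficiently small constant $b$, a suitable periodic source, and all sufficiently small $\eps$ and $|\mu|$.
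\begin{itemize}
\item[(i)] The number of exponentially stable $T_0$-periodic solutions exceeds a prescribed integer.
\item[(ii)] For a non-empty open set of data, the solution is global and bounded, but does not converge to any $T_0$-periodic solution.
\item[(iii)] An iterate of $\Phi$ has a compact invariant set with positive topological entropy.
\end{itemize}
\end{corollary}

\begin{proof}
The constant $\delta_1$ in \eqref{final_close} may be taken as small as we wish.

(i) Choose $\mathbf v$ with sufficiently many zeros $y_i$ at which $\|D\psi_0(y_i)\|<1/2$. Both maps in \eqref{final_close} are contractions of small disjoint balls around the points $(y_i,0)$, and we conclude as in Remark~\ref{Rem:periodic}.

(ii) Choose $\mathbf v$ with a hyperbolic attracting cycle of minimal period two. The cycle has a compact neighborhood $\mathcal O$ that $\psi_0$ maps into its interior and on which $|\psi_0(y)-y|\geq c>0$. By \eqref{final_close}, orbits of $\Phi^N$ that start in $\Xi(\mathcal O\times\B_{\mathcal E})$ stay there, and their $y$-coordinate moves by at least $c/2$ at each step.

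(iii) Embed a closed three-manifold carrying an Anosov flow into $\operatorname{int}\B\subset\R^7$. Extend its generator to an inward-pointing field $\mathbf v$ for which the manifold is normally hyperbolic and attracting. Compact normally hyperbolic manifolds persist under $C^1$-small perturbations~\cite[Theorem~4.1]{HPS}. Hence $\psi$ has an invariant $C^1$ manifold on which it is conjugate to a map $g$ that is $C^1$-close to the time-one map of the Anosov flow.

A fixed iterate $g^n$ preserves a narrow cone field around the unstable direction and expands it by a factor of at least four. For small $s$, the image under $g^n$ of a curve of length $s$ tangent to the cones thus contains two such curves at a distance of at least $s$ from each other. Repeating this $j$ times gives $2^j$ orbit segments that are $s$-separated, so the entropy of $g^n$ is at least $\log2$.
\end{proof}

\section*{Conclusion and Outlook}

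We have studied the Westervelt--Pennes system under sustained periodic sonication, on the time scale on which a thermal lens forms. Solutions exist globally for arbitrarily strong heating at small Mach numbers, and the quasi-static model describes them with an optimal error. The feedback through the speed of sound is enough to generate arbitrary finite-dimensional dynamics, even with linear acoustics and constant absorption.

The thresholds $\eps_0$ and $\mu_0$ in Theorem~\ref{Thm:Global} depend on the source and on the sound diffusivity, and we have not computed them for clinical parameters. Stronger acoustic nonlinearity is covered only by Theorem~\ref{Thm:Averaging}, where stability of the periodic field is a hypothesis. The sources in Theorem~\ref{Thm:Dynamics} use many frequencies and the whole boundary, and the resulting temperature variations are of order $b$. It remains open which dynamics a single-frequency transducer can produce, and how the results extend to absorbing boundary conditions and power-law attenuation.

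\end{document}
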